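\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Generic rigidity of 2-step Carnot groups]{A short proof of generic rigidity\\ for 2-step Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B30, 17B70, 22E60}
\keywords{Carnot group, Tanaka prolongation, rigidity, corank one criterion, Lie's theorem}

\begin{abstract}
Graded 2-step nilpotent Lie algebras $\n_{-2}\oplus\n_{-1}$ are always of infinite type if $\dim\n_{-2}\le2$, and are generically rigid in all other bi-dimensions. We give a short self-contained proof of this alternative of Godoy Molina, Kruglikov, Markina and Vasil'ev. The finiteness theorems of Tanaka and Spencer, on which the earlier proofs depend, are replaced by one application of Lie's theorem on common eigenvectors. What remains is a count of flags, which also bounds the codimension of the non-rigid locus.
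\end{abstract}
\maketitle

\section{Introduction}

The algebraic study of symmetries of non-holonomic distributions goes back to N.~Tanaka~\cite{T}. He attached to a graded nilpotent Lie algebra $\n$ its prolongation $\hat\n$, which describes the infinitesimal symmetries of the left-invariant distribution on the corresponding Carnot group. The group is called rigid when $\hat\n$ is finite dimensional. Both possibilities occur already in step two: the Heisenberg groups are not rigid, while the $H$-type groups with center of dimension at least three are~\cite{Reim}.

M.~Godoy Molina, B.~Kruglikov, I.~Markina and A.~Vasil'ev~\cite{GKMV} showed that the typical behavior of $\n=\n_{-2}\oplus\n_{-1}$ is decided by the bi-dimension $(m,n)=(\dim\n_{-2},\dim\n_{-1})$. No algebra with $m\le2$ is rigid, and a generic algebra with $m\ge3$ is rigid. This alternative appears also in the earlier work of B.~Doubrov and O.~Radko~\cite[Section~4]{DR}, where the generic part is drawn from computed examples.

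In both papers the main difficulty is carried by the corank one criterion, which detects infinite type by a vector $x$ with $\operatorname{rank}\ad_x\le1$. The criterion is obtained by composing two theorems. Tanaka's reduction~\cite[Theorem~11.1]{T} passes from $\hat\n$ to the classical prolongation of a linear Lie algebra. Spencer's criterion~\cite{GQS,Sp} then produces a matrix of rank one in the complexification of that algebra.

Our aim is to prove the alternative directly from the definition of $\hat\n$. We observe that if $\hat\n$ is infinite dimensional, then its formal completion contains a finite dimensional $\n$-module on which some element of $\n$ acts as the identity. Lie's theorem gives a common eigenvector in this module, and its component of degree $-1$ is the required vector $x$. This one argument does the work of both theorems above. Generic rigidity then follows by comparing two numbers: the flags $\C x\subset\Pi\subset\n_{-1}$, with $\Pi$ a hyperplane, depend on $2n-3$ parameters, while $[x,\Pi]=0$ imposes $m(n-2)$ conditions on the bracket. Apart from Lie's theorem, we use only textbook facts on the dimension of projective varieties.

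Section~\ref{sec:setup} contains the definitions. The criterion is proved in Section~\ref{sec:rigidity} and the alternative in Section~\ref{sec:generic}. Section~\ref{sec:explicit}, which is not needed for the proof, treats explicit rigid algebras. The results of~\cite{GKMV} on the $J^2$-condition are not considered here.

\section{Graded 2-step algebras and their prolongations}\label{sec:setup}

Let $\n=\n_{-2}\oplus\n_{-1}$ be a non-zero finite dimensional real or complex graded Lie algebra with $\n_{-2}=[\n_{-1},\n_{-1}]$. Put $m=\dim\n_{-2}$ and $n=\dim\n_{-1}$. We allow $m=0$, and we allow central elements in $\n_{-1}$.

The {\it Tanaka prolongation} $\hat\n=\n_{-2}\oplus\n_{-1}\oplus\n_0\oplus\cdots$ is defined by recursion. For $p\ge0$, an element $u\in\n_p$ is a linear map $y\mapsto[y,u]$ on $\n$ that sends $\n_{-i}$ to $\n_{p-i}$ for $i=1,2$ and satisfies
\begin{equation}\label{eq:module}
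[[y,y'],u]=[y,[y',u]]-[y',[y,u]]\qquad\text{for all } y,y'\in\n.
\end{equation}
Thus $\hat\n$ is a graded $\n$-module with finite dimensional components; its full Lie bracket will not be needed. Since $\n_{-1}$ generates $\n$, identity~\eqref{eq:module} gives
\begin{equation}\label{eq:trans}
u\in\n_p,\quad p\ge0,\quad [\n_{-1},u]=0\qquad\Longrightarrow\qquad u=0.
\end{equation}

The algebra $\n$ is {\it rigid} if $\dim\hat\n<\infty$, and of {\it infinite type} otherwise. Each $\n_p$ is the solution space of a system of linear equations, so by induction on $p$ its formation commutes with complexification. Hence a real algebra is rigid exactly when its complexification is.

\section{Rigidity via Lie's theorem}\label{sec:rigidity}

Lie's theorem states that a solvable complex Lie algebra acting on a non-zero finite dimensional complex vector space has a common eigenvector~\cite[Section~4.1]{Hum}. We derive from it the corank one criterion.

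\begin{theorem}\label{th:crit}
A complex algebra $\n=\n_{-2}\oplus\n_{-1}$ is of infinite type if and only if $[x,\Pi]=0$ for some non-zero $x\in\n_{-1}$ and some hyperplane $\Pi\subset\n_{-1}$.
\end{theorem}

The statement is known, see~\cite[Theorem~1]{DR} and~\cite{K,OW}; the ``if'' part is due to A.~Ottazzi~\cite{O}. Two ideas in the proof below are borrowed. Taking kernels of basis elements one at a time, until one of them acts bijectively in high degrees, comes from the proofs of Tanaka's reduction: see~\cite[Section~11]{T}, \cite[Section~2]{MMN}, and the recent version in~\cite[Section~2]{DZ}, which follows I.~Naruki. Those proofs end with a trace computation when $[\n,\n]$ is exhausted, and leave the rest to Spencer's criterion. The eigenvector that we construct is a formal analogue of an exponential solution of a system with constant coefficients, which is the classical idea behind that criterion. What appears to be new is to run through the whole of $\n$ and obtain the eigenvector in one step.

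\begin{proof}
Suppose that $\dim\hat\n=\infty$. Choose a basis $y_1,\dots,y_m$ of $\n_{-2}$ and a basis $y_{m+1},\dots,y_{m+n}$ of $\n_{-1}$, and consider the graded subspaces
\[
K^j=\{u\in\hat\n:\ [y_1,u]=\dots=[y_j,u]=0\}.
\]
Here $K^0=\hat\n$, while $K^{m+n}\subset\n$ by~\eqref{eq:trans}. So for some $j$ the space $K=K^{j-1}$ is infinite dimensional and $K^j$ is finite dimensional. For $i\le j$ the space $[y_i,\n]$ lies in the span of $y_1,\dots,y_{j-1}$, so~\eqref{eq:module} gives
\[
[y_i,[y,u]]=[y,[y_i,u]]\qquad\text{for } i\le j,\ y\in\n,\ u\in K.
\]
The cases $i<j$ show that $K$ is an $\n$-submodule. The case $i=j$ shows that the operator $D=[y_j,\cdot\,]$ on $K$ commutes with the action of $\n$.

Let $-s$ be the degree of $y_j$, and write $K_p=K\cap\n_p$. Since $\ker D=K^j$ is finite dimensional, $D\colon K_{p+s}\to K_p$ is injective for large $p$. A non-increasing sequence of dimensions stabilizes, so these maps are bijective for all $p\ge q$, for some $q\ge0$. Consider the $\n$-module of formal series
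\[
E=\Big\{u=\sum_{p\ge-2}u_p\in\prod_{p}K_p\ :\ Du=u\Big\}.
\]
The equation $Du=u$ reads $Du_{p+s}=u_p$ for all $p$. The components $u_q,\dots,u_{q+s-1}$ can therefore be prescribed freely, and they determine all the others. Thus $E\cong K_q\oplus\dots\oplus K_{q+s-1}$ is finite dimensional. It is non-zero, for otherwise $K_p=0$ for all $p\ge q$.

By Lie's theorem there are $0\ne u\in E$ and $\lambda\in\n^*$ such that $[y,u]=\lambda(y)u$ for all $y\in\n$. By~\eqref{eq:module} the form $\lambda$ vanishes on $[\n,\n]=\n_{-2}$, while $\lambda(y_j)=1$. Hence $y_j\in\n_{-1}$, the space $\Pi=\n_{-1}\cap\ker\lambda$ is a hyperplane in $\n_{-1}$, and
\begin{equation}\label{eq:exp}
[y,u_p]=\lambda(y)\,u_{p-1}\qquad\text{for all } y\in\n,\ p\ge-1.
\end{equation}
If $u_{-1}=0$, then $u_{-2}=[y_j,u_{-1}]=0$, and \eqref{eq:trans} and~\eqref{eq:exp} give successively $u_0=u_1=\dots=0$, which is impossible. So $x=u_{-1}$ is non-zero, and $[x,\Pi]=0$ by~\eqref{eq:exp}.

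Conversely, let $[x,\Pi]=0$ with $x\neq0$, and choose $\lambda\in\n^*$ with kernel $\n_{-2}\oplus\Pi$. Put $u_{-1}=x$. There is $u_{-2}\in\n_{-2}$ for which~\eqref{eq:exp} holds with $p=-1$. For $p\ge0$ we take~\eqref{eq:exp} as the recursive definition of $u_p$. The left side of~\eqref{eq:module} for $u_p$ is $\lambda([y,y'])u_{p-1}=0$, and the right side is $\big(\lambda(y')\lambda(y)-\lambda(y)\lambda(y')\big)u_{p-2}=0$. So $u_p\in\n_p$, and $u_p\ne0$ because $\lambda\ne0$ and $u_{p-1}\ne0$.
\end{proof}

\begin{remark}\label{rk:flag}
The condition on $x$ means that $\dim[x,\n_{-1}]\le1$. The centralizer of $x$ in $\n_{-1}$ is then a hyperplane or the whole space, and it contains $x$. For $n\ge2$ we may thus assume that $x\in\Pi$.
\end{remark}

\section{Generic rigidity in step two}\label{sec:generic}

Fix $V=\n_{-1}$ of dimension $n\ge1$, let $0\le m\le\binom n2$, and put $d=\binom n2-m$. An algebra of bi-dimension $(m,n)$ is given by the kernel $Z\subset\Lambda^2V$ of its bracket, with $\n_{-2}=\Lambda^2V/Z$. As in~\cite{GKMV}, the space of these algebras is the Grassmannian $N(m,n)=\Gr_d(\Lambda^2V)$, of dimension $md$, and genericity refers to its Zariski topology.

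\begin{theorem}\label{th:main}
The following holds over $\R$ and over $\C$.
\begin{enumerate}
\item If $m\le2$, then every $\n\in N(m,n)$ is of infinite type.
\item If $m\ge3$, and hence $n\ge3$, then the rigid algebras form a non-empty Zariski open subset of $N(m,n)$.
\end{enumerate}
In the second case all algebras are rigid if $d<n-2$. If $d\ge n-2$, then the complex algebras of infinite type form a subvariety of codimension at least $(m-2)(n-2)-1\ge1$.
\end{theorem}

Parts (1) and (2) are the alternative of~\cite[Lemma~1 and Theorem~3]{GKMV}. Part (2) is derived there from the corank one criterion in two ways: by counting quadratic equations, and by using triples of operators such that each plane in their span generates $\mathfrak{so}(n)$. In a restricted range of bi-dimensions it also follows from a result of P.~Pansu~\cite[Proposition~13.1]{Pa}. Our argument for (1) is that of~\cite[Theorem~4]{DR}. For the closedness of the non-rigid locus see also~\cite[Theorem~2]{DR}, and for the range $d<n-2$ compare~\cite{K}.

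For (2) we use two standard facts on complex projective varieties~\cite[Chapter~1, Sections~5 and~6]{Sh}. The image of such a variety under a morphism is closed and has no larger dimension. If all fibers of a surjective morphism have dimension $k$, then the dimension of the source exceeds that of the target by $k$.

\begin{proof}
We work first over $\C$.

(1) By Theorem~\ref{th:crit} and Remark~\ref{rk:flag}, we need $x\ne0$ with $\dim[x,V]\le1$. For $m\le1$ any non-zero $x$ will do. For $m=2$ let $\omega_1,\omega_2$ be the components of the bracket in a basis of $\n_{-2}$. The homogeneous polynomial $\det(a\omega_1+b\omega_2)$ has a zero $(a,b)\ne(0,0)$. If $x\ne0$ lies in the kernel of $a\omega_1+b\omega_2$, then $[x,V]$ lies in a line of $\n_{-2}$.

(2) Let $F$ be the variety of flags $\ell\subset\Pi\subset V$, where $\ell$ is a line and $\Pi$ is a hyperplane. Its dimension is $(n-1)+(n-2)=2n-3$. By Theorem~\ref{th:crit} and Remark~\ref{rk:flag}, the set $\Sigma\subset N(m,n)$ of algebras of infinite type is the projection of the projective variety
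\[
I=\{(\ell,\Pi,Z)\in F\times N(m,n):\ \ell\wedge\Pi\subset Z\}.
\]
In particular $\Sigma$ is closed. The space $\ell\wedge\Pi$ has dimension $n-2$, so $\Sigma$ is empty if $d<n-2$. This covers $(m,n)=(3,3)$, where $d=0$.

Let $d\ge n-2$. The fiber of $I$ over a flag is the Grassmannian of subspaces of codimension $m$ in $\Lambda^2V/(\ell\wedge\Pi)$, and has dimension $m(d-n+2)$. Therefore
\[
\dim\Sigma\le\dim I=2n-3+m(d-n+2)=md-\big((m-2)(n-2)-1\big).
\]
Since $m,n\ge3$ and $(m,n)\ne(3,3)$, we have $(m-2)(n-2)-1\ge1$. So $\Sigma$ is a proper closed subset.

Over $\R$, part (1) follows by complexification, and for $m\ge3$ the algebras of infinite type are the real points of $\Sigma$. They form a Zariski closed subset of the real Grassmannian. This subset is proper, because a polynomial that vanishes on $\R^{md}$ vanishes on the whole standard affine chart $\C^{md}$, and the chart is dense.
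\end{proof}

\section{Digression: explicit rigid algebras}\label{sec:explicit}

Theorem~\ref{th:crit} also gives a quick check of the examples in~\cite[Section~4.4]{DR}. Let $e_1,\dots,e_n$ be a basis of $\n_{-1}$, $n\ge3$, and let $z_n,z_{n+1},z_{n+2}$ be a basis of $\n_{-2}$. Put $z_k=0$ for all other $k$, and
\[
[e_i,e_j]=z_{i+j}\qquad\text{for } i<j.
\]
Up to a factor, a non-zero complex vector has the form $x=e_i+\sum_{k>i}x_ke_k$. At least two of the numbers $j=n-i,\ n+1-i,\ n+2-i$ belong to $\{1,\dots,n\}\setminus\{i\}$. For each of them $[x,e_j]$ equals $\pm z_{i+j}$ plus terms of higher index. Hence $\dim[x,\n_{-1}]\ge2$, and the algebra is rigid. This inequality persists when the kernel $Z$ of the bracket is replaced by a subspace, so we obtain rigid algebras in every bi-dimension with $3\le m\le\binom n2$.

Finally, let $\n_{-1}$ and $\n_{-2}$ carry non-degenerate symmetric bilinear forms, and define $J_z$ by $\langle J_zx,y\rangle=\langle z,[x,y]\rangle$. The following is~\cite[Theorem~1]{GKMV}. We restate its proof, which now depends only on Section~\ref{sec:rigidity}.

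\begin{corollary}
Suppose that three operators $J_i=J_{z_i}$, $i=1,2,3$, are invertible and satisfy $J_iJ_j=\sigma_{ij}J_jJ_i$ for $i<j$, where $\sigma_{ij}=\pm1$ and $\sigma_{12}\sigma_{13}\sigma_{23}=-1$. Then $\n$ is rigid.
\end{corollary}

\begin{proof}
Otherwise $[x,\Pi]=0$ in the complexification, with $x$ and $\Pi$ as in Theorem~\ref{th:crit}. The non-zero vectors $J_1x,J_2x,J_3x$ then lie on the line $\Pi^\perp$, so $x$ is a common eigenvector of $J_3^{-1}J_1$ and $J_3^{-1}J_2$. These operators are invertible, and they anticommute by the condition on the signs. Such operators have no common eigenvector.
\end{proof}

In particular, pseudo $H$-type algebras with $m\ge3$ are rigid, since there the operators $J_{z_i}$ of an orthonormal basis are invertible and anticommute.

\end{document}
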